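\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Limit cycles from monodromic tangential singularities]
{Limit Cycles from Monodromic Tangential Singularities:\\ A Short Proof of the Novaes--Silva Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monodromic singularity of a planar Filippov system can produce limit cycles by breaking up into several tangency points. Novaes and Silva proved that a $(2k,2k)$-monodromic tangential singularity with non-zero second Lyapunov coefficient produces in this way $k$ hyperbolic limit cycles, each enclosing one sliding segment. We give a short, self-contained proof of their theorem. First, we divide the slopes of the two vector fields by the same polynomial, so that the singular terms in the new Lyapunov coefficients cancel identically. Second, we describe each arc of orbit by the midpoint and the half-width of its chord, so that the bifurcation parameter becomes an explicit function of the size of the cycle.
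\end{abstract}

\maketitle

\section{Introduction}

The \emph{cyclicity problem} asks how many limit cycles can be born from a center or a focus under perturbation. In Filippov systems \cite{Fil88} the question also arises at tangency points, because two vector fields that touch the switching line at the same point may together make the nearby orbits revolve around it. For quadratic tangencies, the first Lyapunov coefficients were computed by Filippov \cite{Fil88} and by Coll, Gasull, and Prohens \cite{CGP01}. For tangencies of any even multiplicity, Novaes and Silva \cite{NS21} obtained all of them recursively.

Limit cycles also appear when such a singularity is destroyed. Pulling the two tangencies apart gives one cycle, by the \emph{pseudo-Hopf bifurcation}. In \cite{NS25}, Novaes and Silva showed that tangencies of multiplicity $2k$ give $k$ cycles. Their proof, which is the only one we know, uses the explicit inverse of a Vandermonde matrix, the Malgrange Preparation Theorem, and Laurent expansions of the perturbed half-return coefficients. These expansions are simplified by identities established in one appendix, and the pseudo-Hopf bifurcation is treated in another.

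The purpose of this paper is to prove the same theorem without those steps. We need only elementary calculus, the Implicit Function Theorem, and the smooth dependence of solutions on initial conditions. Subsections \ref{sec:mts}--\ref{sec:ph} fix the setting, Subsection \ref{sec:main} states the theorem, and Section \ref{sec:proof} contains the whole proof.

\subsection{Monodromic tangential singularities}\label{sec:mts}
Let $Z^\pm=(X^\pm,Y^\pm)$ be smooth ($C^\infty$) vector fields defined near the origin of $\R^2$. We study the Filippov system
\begin{equation}\label{Z}
Z(x,y)=\begin{cases}Z^+(x,y),& y>0,\\ Z^-(x,y),& y<0,\end{cases}
\end{equation}
with switching line $\Sigma=\{y=0\}$. Orbits cross $\Sigma$ where $Y^+Y^->0$, and a maximal interval of $\Sigma$ on which $Y^+Y^-<0$ is a \emph{sliding segment}. A crossing periodic orbit is a \emph{hyperbolic limit cycle} if its multiplier, the derivative of its first-return map, is not $1$.

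Following \cite{NS21,NS25}, we call the origin a \emph{$(2k,2k)$-monodromic tangential singularity} of $Z$ if:

\smallskip
\noindent{\bf C1.} $X^\pm(0,0)\ne0$, and $Y^\pm(x,0)$ has a zero of order exactly $2k-1$ at $x=0$;

\smallskip
\noindent{\bf C2.} $\pm X^\pm(0,0)\,\partial_x^{2k-1}Y^\pm(0,0)<0$;

\smallskip
\noindent{\bf C3.} $X^+(0,0)X^-(0,0)<0$.

\smallskip
\noindent In this situation the orbit of $Z^\pm$ through a point $(x,0)$ near the origin, $x\neq0$, meets $\Sigma$ again at a point $(\varphi^\pm(x),0)$ on the other side of the origin. Put $\delta=\sgn X^+(0,0)$. The \emph{second Lyapunov coefficient} $V_2$ is defined by
\[
\delta\big(\varphi^+(x)-\varphi^-(x)\big)=V_2x^2+\CO(x^3).
\]

\subsection{Slopes and the second Lyapunov coefficient}
Near the origin, the orbits of $Z^\pm$ are the graphs of the solutions of $dy/dx=F^\pm(x,y)$, where $F^\pm=Y^\pm/X^\pm$. Throughout the paper, $n=2k-1$. Conditions {\bf C1} and {\bf C2} say that
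\begin{equation}\label{slopes}
F^\pm(x,0)=x^nv^\pm(x),\qquad v^+(0)<0<v^-(0),
\end{equation}
with $v^\pm$ smooth. In this notation,
\begin{equation}\label{V2}
V_2=\frac{2\delta}{2k+1}(\kappa^+-\kappa^-),\qquad\text{where}\quad
\kappa^\pm=F^\pm_y(0,0)-\frac{(v^\pm)'(0)}{v^\pm(0)}.
\end{equation}
This formula is due to \cite[Corollary 1]{NS21} (see \cite{CGP01} for $k=1$). We derive it again in Subsection \ref{sec:arcs}. What matters for us is that $v^\pm$ enters only through its logarithmic derivative. Hence a non-vanishing factor common to $v^+$ and $v^-$ has no effect on $V_2$.

\subsection{The pseudo-Hopf bifurcation}\label{sec:ph}
If $Z^+(x,y)$ is replaced by $Z^+(x-b,y)$, a sliding segment opens between the two tangencies. When $V_2\neq0$ and $b$ is small with the appropriate sign, a limit cycle encloses it. This goes back to Filippov \cite[p.~241]{Fil88}; see \cite{Sim22} for a modern account, and \cite[Appendix A]{NS25} and \cite{ANS25} for degenerate versions.

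We do not assume these results. Instead, we label each arc of orbit with endpoints on $\Sigma$ by the half-width $r$ of its chord, and we let $m^\pm(r)$ be the midpoint of that chord. A translation preserves $r$ and adds $b$ to the midpoint. So an upper arc and a lower arc close up exactly when
\[
b=m^-(r)-m^+(r).
\]
The existence and the stability of the cycle can both be read from this equation.

\subsection{Main result}\label{sec:main}
The following is the main theorem of \cite{NS25}. The norm of a polynomial means the norm of its vector of coefficients.

\begin{mtheorem}[Novaes--Silva]\label{thm}
Let $k\ge1$, and suppose that the origin is a $(2k,2k)$-monodromic tangential singularity of \eqref{Z} with $V_2\neq0$. For every $\lambda>0$ and every neighborhood $U$ of the origin, there are polynomials $P^+,P^-$ of degree $2k-2$ and norm less than $\lambda$, and a neighborhood $I$ of $0\in\R$, with the following property. If $b\in I$ and $\sgn(b)=-\sgn(\delta V_2)$, then the system
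\[
\widetilde Z_b(x,y)=\begin{cases}\widetilde Z^+(x-b,y),&y>0,\\ \widetilde Z^-(x,y),&y<0,\end{cases}
\qquad
\widetilde Z^\pm=\big(X^\pm,\;Y^\pm+X^\pm P^\pm(x)\big),
\]
has $k$ hyperbolic limit cycles in $U$, each surrounding exactly one sliding segment. They are stable if $V_2<0$ and unstable if $V_2>0$.
\end{mtheorem}

The slope of $\widetilde Z^\pm$ is $F^\pm+P^\pm$. We take for $-P^\pm$ the remainder in the division of $F^\pm(x,0)$ by
\[
Q_\e(x)=(x-\e)(x-2\e)\cdots(x-n\e),
\]
with $\e>0$ small. On $\Sigma$, the two perturbed slopes are then the same polynomial $Q_\e$ times factors close to $v^+$ and $v^-$. The polynomial cancels from the Lyapunov coefficients of the new singularities, so their sign is decided by continuity alone.

\begin{remark}
The geometric plan is that of \cite{NS25}: create $2k-1$ two-folds by interpolation, and then obtain a cycle from each of the $k$ invisible ones by translation. Our contribution is the way this plan is carried out, and its tools have their own history. Lemma \ref{lem:div} is Newton's interpolation formula. Unfoldings of tangencies by products of linear factors appear in Fang and Chen \cite{FC24}. The function $H(x,0)$ in the proof of Lemma \ref{lem:arcs} is the map $\mu^\pm$ of \cite{NS21,NS25}. Passing from a half-return map to its midpoint function is the classical correspondence between involutions and even functions, used for isochronous potentials by Zampieri \cite[Section 2]{Zam11}.
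\end{remark}

\begin{example}
Take $Z^+=(1,\,x^n(\eta x-1)+y)$ and $Z^-=(-1,\,x^n(x-1))$ with $\eta\ne0$, as in \cite{NS21,NS25}. Then $\kappa^+=1+\eta$ and $\kappa^-=1$, so $V_2=2\eta/(2k+1)$. If $s=kn\e$ denotes the sum of the roots of $Q_\e$, the division gives
\[
P^+=Q_\e(x)\big(\eta(x+s)-1\big)-x^n(\eta x-1),\qquad
P^-=Q_\e(x)(1-x-s)-x^n(1-x).
\]
For small $\e>0$, and then for small $b$ with $\eta b<0$, there is a hyperbolic limit cycle near each of the points $(\e,0),(3\e,0),\dots,(n\e,0)$.
\end{example}

\section{Proof of the main result}\label{sec:proof}

Subsection \ref{sec:P} performs the division, and Subsection \ref{sec:arcs} locates the midpoints of the arcs around a tangency. The two are combined in Subsection \ref{sec:end}.

\subsection{Construction of $P^+$ and $P^-$}\label{sec:P}

\begin{lemma}\label{lem:div}
Let $h(x)=x^nv(x)$, where $v$ is smooth near $0$ and $v(0)\neq0$. There are a function $u(x,\e)$, smooth near $(0,0)$, and polynomials $P_\e$ of degree at most $n-1$, with coefficients smooth in $\e$, such that
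\[
h(x)+P_\e(x)=Q_\e(x)\,u(x,\e),\qquad P_0=0,\qquad u(x,0)=v(x).
\]
For small $\e>0$, the degree of $P_\e$ is exactly $n-1$.
\end{lemma}

\begin{proof}
Put $h_0(x,\e)=h(x)$ and, for $j=1,\dots,n$, define smooth functions
\[
h_j(x,\e)=\int_0^1(\partial_xh_{j-1})\big(j\e+t(x-j\e),\e\big)\,dt .
\]
Then $h_{j-1}(x,\e)=h_{j-1}(j\e,\e)+(x-j\e)h_j(x,\e)$. Substituting these identities into one another gives
\[
h(x)=\sum_{j=1}^n h_{j-1}(j\e,\e)\prod_{i=1}^{j-1}(x-i\e)+Q_\e(x)h_n(x,\e).
\]
Let $-P_\e$ be the sum on the right, and let $u=h_n$. At $\e=0$ we get $P_0(x)=x^n(u(x,0)-v(x))$. Since $P_0$ has degree less than $n$, both sides vanish.

Finally, $h+P_\e$ has $n$ zeros in $[\e,n\e]$. By Rolle's Theorem, its $(n-1)$-th derivative vanishes at some $\xi\in[\e,n\e]$. For small $\e>0$ we have $h^{(n-1)}(\xi)=n!\,v(0)\xi+\CO(\xi^2)\neq0$, and so $P_\e^{(n-1)}\ne0$.
\end{proof}

\subsection{Arcs around a tangency}\label{sec:arcs}

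\begin{lemma}\label{lem:arcs}
Let $F$ be smooth near $(p,0)$, with $F(x,0)=(x-p)^\nu v(x)$, where $\nu\geq1$ is odd and $v(p)\neq0$. There is a function $m$, smooth near $r=0$, of the form
\[
m(r)=p+\frac{\kappa}{\nu+2}\,r^2+\CO(r^3),\qquad \kappa=F_y(p,0)-\frac{v'(p)}{v(p)},
\]
such that, for small $r>0$, an arc $\gamma(r)$ of a solution of $dy/dx=F(x,y)$ joins $(m(r)-r,0)$ to $(m(r)+r,0)$. These endpoints lie on opposite sides of $(p,0)$, the rest of the arc lies in the half-plane $v(p)\,y<0$, and the arc shrinks to $(p,0)$ as $r\to0$.
\end{lemma}

\begin{proof}
We may assume $p=0$. For $(x,y)$ near the origin, let $H(x,y)$ be the value at $0$ of the solution through $(x,y)$. The function $H$ is smooth and its level sets are the solutions, so $H_x=-FH_y$. Since $H(0,y)=y$, we have $H_y(0,y)=1$ and $H_x(0,y)=-F(0,y)$. Hence $H_y(x,0)=1-F_y(0,0)x+\CO(x^2)$, and
\begin{equation}\label{Hx}
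H_x(x,0)=-v(0)\,x^\nu w(x),\qquad w(x):=\frac{v(x)}{v(0)}H_y(x,0)=1-\kappa x+\CO(x^2).
\end{equation}
Therefore, for small $r>0$ and $|\sigma|<1$, the points $(r\sigma-r,0)$ and $(r\sigma+r,0)$ lie on the same solution if and only if
\[
G(r,\sigma):=\int_{\sigma-1}^{\sigma+1}t^\nu w(rt)\,dt=0 .
\]
The function $G$ is smooth near $(0,0)$. As $\nu$ is odd,
\[
G(0,0)=0,\qquad G_\sigma(0,0)=2,\qquad G_r(0,0)=-\frac{2\kappa}{\nu+2}.
\]
The Implicit Function Theorem gives a smooth solution $\sigma(r)=\kappa r/(\nu+2)+\CO(r^2)$, and we set $m(r)=r\sigma(r)$. For small $r>0$ we have $m(r)-r<0<m(r)+r$.

By \eqref{Hx}, $H(x,0)$ is strictly monotone on each side of $0$, so the arc meets $\Sigma$ only at its endpoints. Its slope at the left endpoint has the sign of $-v(0)$, which determines the half-plane. The arc shrinks to the origin because $F$ is locally bounded.
\end{proof}

The half-return map exchanges $m(r)-r$ and $m(r)+r$. When $p=0$, it therefore sends $x=m(r)\pm r$ to
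\[
-x+2m(r)=-x+\frac{2\kappa}{\nu+2}x^2+\CO(x^3).
\]
Taking $F=F^\pm$ and $\nu=n$ proves \eqref{V2}.

\subsection{Proof of Theorem \ref{thm}}\label{sec:end}
Apply Lemma \ref{lem:div} to the two functions in \eqref{slopes}, obtaining $P^\pm_\e$ and $u^\pm$. The function
\[
K(x,\e)=F^+_y(x,0)-F^-_y(x,0)-\frac{u^+_x(x,\e)}{u^+(x,\e)}+\frac{u^-_x(x,\e)}{u^-(x,\e)}
\]
is smooth near $(0,0)$, and by \eqref{V2} the value $K(0,0)=\kappa^+-\kappa^-$ has the sign of $\delta V_2$. So we can fix $\e>0$ so small that $P^\pm:=P^\pm_\e$ have degree $2k-2$ and norm less than $\lambda$, and that for all $x\in[\e,n\e]$ the point $(x,0)$ is interior to $U$ and
\begin{equation}\label{signs}
u^+(x,\e)<0<u^-(x,\e),\qquad \sgn X^\pm(x,0)=\pm\delta,\qquad \sgn K(x,\e)=\sgn(\delta V_2).
\end{equation}
Let $p$ be one of the $k$ numbers $\e,3\e,\dots,n\e$. We construct a limit cycle near $(p,0)$.

\medskip\noindent\emph{The arcs.}
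Write $Q_\e(x)=(x-p)q(x)$. An even number of roots of $Q_\e$ exceed $p$, so $q(p)>0$. On $\Sigma$, the slope of $\widetilde Z^\pm$ is
\begin{equation}\label{factor}
F^\pm(x,0)+P^\pm(x)=(x-p)\,q(x)\,u^\pm(x,\e).
\end{equation}
Lemma \ref{lem:arcs}, with $\nu=1$, gives arcs $\gamma^\pm(r)$ of $\widetilde Z^\pm$ in the half-planes $\pm y\geq0$, with midpoints
\[
m^\pm(r)=p+\frac13\left(F_y^\pm(p,0)-\frac{q'(p)}{q(p)}-\frac{u^\pm_x(p,\e)}{u^\pm(p,\e)}\right)r^2+\CO(r^3).
\]
The term $q'(p)/q(p)$ is the same for both signs. Hence
\[
M(r):=m^+(r)-m^-(r)=\tfrac13K(p,\e)\,r^2+\CO(r^3).
\]
As $M$ is smooth, \eqref{signs} shows that $M'$ has the sign of $\delta V_2$ on some interval $(0,r_0)$.

\medskip\noindent\emph{The closed curve.}
Let $b$ be small, with $\sgn(b)=-\sgn(\delta V_2)$. Since $M(0)=0$, the equation $M(r)+b=0$ has a unique solution $r=r(b)$ in $(0,r_0)$, and $r(b)\to0$ as $b\to0$. For this $r$, the arc $\gamma^+(r)+(b,0)$ of $\widetilde Z^+(x-b,y)$ and the arc $\gamma^-(r)$ of $\widetilde Z^-$ have the same endpoints. They form a Jordan curve $\Gamma$, which shrinks to $(p,0)$ as $b\to0$.

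\medskip\noindent\emph{The sliding segment.}
By \eqref{signs} and \eqref{factor}, for $x$ near $p$ the vertical components of the upper and lower fields of $\widetilde Z_b$ at $(x,0)$ have the signs of $-\delta(x-p-b)$ and $-\delta(x-p)$. Thus, near $p$, the interval between $p$ and $p+b$ is a sliding segment, and all points outside its closure are crossing points. By Lemma \ref{lem:arcs}, both $p$ and $p+b$ lie strictly between the common endpoints of the two arcs. So $\Gamma$ is a crossing periodic orbit that surrounds exactly one sliding segment.

\medskip\noindent\emph{The multiplier.}
Let $T^+$ and $T^-$ send the left endpoint of an upper, respectively lower, arc of $\widetilde Z_b$ to its right endpoint. For $\rho$ near $r$,
\[
T^+\big(m^+(\rho)+b-\rho\big)=m^+(\rho)+b+\rho,\qquad T^-\big(m^-(\rho)-\rho\big)=m^-(\rho)+\rho .
\]
Differentiating in $\rho$, we find that at the left endpoint of $\Gamma$
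\[
(T^\pm)'=-\psi\big((m^\pm)'(r)\big),\qquad\text{where}\quad \psi(s)=\frac{1+s}{1-s}.
\]
The first-return map there is $(T^-)^{-1}\circ T^+$ if $\delta=1$, and its inverse if $\delta=-1$. So the multiplier of $\Gamma$ is
\[
\left(\frac{\psi\big((m^+)'(r)\big)}{\psi\big((m^-)'(r)\big)}\right)^{\delta}.
\]
The numbers $(m^\pm)'(r)$ are close to $0$, where $\psi$ is positive and strictly increasing. Hence the logarithm of the multiplier has the sign of $\delta M'(r)$, which is the sign of $V_2$. Thus $\Gamma$ is a hyperbolic limit cycle, stable if $V_2<0$ and unstable if $V_2>0$.

\medskip
Finally, choose $I$ so small that this construction works for all $k$ values of $p$. The resulting cycles shrink to distinct interior points of $U$ as $b\to0$. After reducing $I$, they are therefore disjoint and contained in $U$. \qed

\begin{remark}
The proof also recovers the estimate that takes most of the work in \cite{NS25}. By \eqref{V2} with $k=1$, the second Lyapunov coefficient of $\widetilde Z_0$ at $(p,0)$ is exactly $\frac{2\delta}{3}K(p,\e)$, which is $\frac{2k+1}{3}V_2+\CO(\e)$ as in \cite[Proposition 3]{NS25}. The terms of order $\e^{-1}$ that appear in that computation all come from the single quotient $q'(p)/q(p)$, which we never need to evaluate.
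\end{remark}

\end{document}
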